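# A short proof, and a correction, of the minimax testing radius with a noisy operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schluttenhofer and Johannes state matching bounds for the radius of testing in the inverse Gaussian sequence model with a noisy operator. We give a short proof of their upper bound, with a smaller constant. Their lower bound is false as stated: it gives the wrong rate in one of their own examples. Capping one term repairs the formula. We prove that the capped radius is minimax for every null hypothesis and all noise levels, without their balance condition. When the cap is inactive, their lower bound follows with its stated constant. Each bound comes from one Gaussian integral, and no external lemma is used.

## 1. Setting and earlier results

We observe independent variables

$$Y_j\sim N(\lambda_j\theta_j,\varepsilon_j^2),\qquad X_j\sim N(\lambda_j,\sigma_j^2),\qquad j\ge1,$$

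with known $\varepsilon_j,\sigma_j>0$. Fix $t\in\ell^2$, $r>0$, $d\ge1$, and positive nonincreasing sequences $a,v$ bounded by 1. Put

$$\Theta=\Big\{h\in\ell^2:\sum_{j>k}h_j^2\le ra_k^2\ \ \forall k\ge1\Big\},\qquad \Lambda=\{\lambda:\ d^{-1/2}v_j\le\lambda_j\le d^{1/2}v_j\ \ \forall j\}.$$

We test $\theta=t$ against $\theta-t\in\Theta$, $\|\theta-t\|\ge\rho$. Under both hypotheses $\lambda\in\Lambda$ is unknown. Let $R(\rho)$ be the infimum over tests of the sum of the maximal type I and maximal type II errors. It is nonincreasing in $\rho$.

**Normalisation.** Divide $Y_j$ and $X_j$ by $v_j$, and change the sign of $Y_j$ if $t_j<0$. From now on, therefore, $t_j\ge0$, $\lambda_j\in[d^{-1/2},d^{1/2}]$, and the standard deviations are

$$e_j=\varepsilon_j/v_j,\qquad f_j=\sigma_j/v_j.$$

Throughout, $\alpha\in(0,1)$ and $\ell=\log(2/\alpha)$.

**The theorem of [SJ].** For a sequence $w$ let

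$$N_k(w)=\Big(\sum_{j\le k}w_j^4\Big)^{1/4},\qquad \varrho(w)=\inf_k\,\big(N_k(w)\vee a_k\big).$$

Put $\bar s_j^2=e_j^2+t_j^2f_j^2$, $\bar\nu_k=N_k(\bar s)$ and $\bar\rho=\varrho(\bar s)$. The main result of [SJ] consists of two assertions, their Theorems 2.4 and 2.1.

> **(U)** $R\big(A[\varrho(e)\vee\varrho(tf)]\big)\le\alpha$ whenever $A^2\ge r+d(10\sqrt\ell+30\ell)$.
>
> **(L)** Let $k_*$ be the first index attaining $\bar\rho$, and let $0<\eta\le(\bar\nu_{k_*}\wedge a_{k_*})^2/\bar\rho^2$. Then $R(A\bar\rho)\ge1-\alpha$ whenever $A^2\le\eta\big(r\wedge\sqrt{2\log(1+2\alpha^2)}\big)$.

**Other work.** For a known operator, the method goes back to Ingster [I]. Its nonasymptotic form is due to Baraud [B] and, for unequal variances, to Laurent, Loubes and Marteau [LLM]. For a noisy operator, Marteau and Sapatinas [MS] obtained bounds with a logarithmic gap, and Kroll [K] obtained matching bounds. Both take the worst case over null hypotheses in an ellipsoid. For a given null, I know of no proof of (U) and (L) simpler than the argument in [SJ], and of no earlier correction.

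## 2. Results

Put $\kappa=(1-d^{-1/2})/3$. For $x>0$ define

$$g_j(x)=\min\Big(\frac{t_jf_j^2}{x},\ \kappa\Big),\qquad u_j(x)=\frac{e_j^2}{x}+t_jg_j(x).$$

Let $\nu_k$ be the positive solution of

$$\sum_{j\le k}u_j(x)^2=x^2.\tag{1}$$

The left side is continuous, decreasing in $x$, and unbounded as $x\downarrow0$. So $\nu_k$ exists, is unique, and increases with $k$.

Without the cap $\kappa$, we would have $u_j(x)=\bar s_j^2/x$ and the solution would be $\bar\nu_k$. The cap records that $\lambda_j$ lies in a known interval, however noisy $X_j$ is.

Set $a_0=\infty$ and

$$K=\sqrt{12\ell+3/2},\qquad C_\alpha=d(K+9\sqrt d)^2,\qquad c_\alpha=\sqrt{2\log(1+4\alpha^2)}.$$

**Theorem 1 (the minimax radius).**

- **(a)** For every $k\ge1$, $R(\rho)\le\alpha$ if $\rho^2\ge ra_k^2+C_\alpha\nu_k^2$.
- **(b)** For every $k\ge1$, $R(\rho)\ge1-\alpha$ if $\rho^2\le ra_{k-1}^2\wedge c_\alpha\nu_k^2$.
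- **(c)** Suppose $\nu_k\ge a_k$ for some $k$, and put $\rho_*=\min_k(\nu_k\vee a_k)$. Then
$$R(A\rho_*)\le\alpha\ \text{ if }A^2\ge r+C_\alpha,\qquad R(A\rho_*)\ge1-\alpha\ \text{ if }A^2\le r\wedge c_\alpha.$$

The hypothesis of (c) is automatic if $a_k\to0$ or if $\varepsilon_j$ is constant. When it fails, the radius is $\sup_k\nu_k$ (Remark 1).

**Theorem 2 (the assertions of [SJ]).**

- **(i)** (U) holds in full. It is enough that $A^2>r+d(3+24\ell)$.
- **(ii)** (L) holds, with its stated constant, if $t_jf_j^2\le\kappa\bar\nu_{k_*}$ for all $j\le k_*$. This covers signal detection ($t=0$). It also covers every $t$ when $\sigma_j\le\kappa v_j$ for $j\le k_*$.
- **(iii)** Without an extra hypothesis, (L) is false for every $r>0$ and $d\ge1$, even at the level of rates and with constant noise levels.

Thus (L) cannot be proved as printed, and Theorem 1 replaces it. Since the bounds of Theorem 1 match, they imply every valid lower bound on the radius, up to a constant depending only on $\alpha,r,d$.

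**What is simpler.** The argument in [SJ] uses three appendix lemmas. These are a case analysis of minimisers, quantile bounds for noncentral chi-square variables derived from an inequality of Birgé, and a divergence bound. It also uses a sufficiency reduction, which is the faulty step. The shorter second-moment argument of [K] and [SJ, Remark 2.8] loses the logarithmic dependence on $\alpha$, so it does not give (U).

Here one exponential moment, at a fixed argument and its negative, replaces the quantile theory. One sentence replaces the lemma on minimisers. The sufficiency reduction and the balance parameter $\eta$ disappear. The same vector $u$ supplies both the test and the prior.

**Credit.** The random-sign prior and second-moment method are from [I, B]. The uncapped weights and the constant $c_\alpha$ appear in [LLM]. The statistic $Y-tX$ is used in [K, SJ], and exponential moments of Gaussian squares are used in [LM]. Moving the operator together with the signal is a known device in two-point lower bounds [N, JS]. The new ingredients are equation (1), the resulting rule for discarding $X_j$, and the biased signs of Section 4.

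## 3. The upper bound

Fix $k$ and a set $B\subseteq\{1,\dots,k\}$ of coordinates at which $X_j$ will be ignored. For $j\le k$ put

$$Z_j=\begin{cases}Y_j-t_jX_j,&j\notin B,\\ Y_j-t_j,&j\in B.\end{cases}$$

These are independent Gaussian variables with means and variances

$$\mu_j=\lambda_j(\theta_j-t_j)+(\lambda_j-1)t_j\mathbf 1_{j\in B},\qquad s_j^2=e_j^2+t_j^2f_j^2\mathbf 1_{j\notin B}.$$

**Proposition 3.** Let $x>0$ and $\beta\ge0$ satisfy $\sum_{j\le k}s_j^4\le x^4$ and $\sum_{j\in B}(\lambda_j-1)^2t_j^2\le\beta^2$ for all admissible $\lambda$. Then $R(\rho)\le\alpha$ whenever

$$\rho^2\ge ra_k^2+d(Kx+3\beta)^2.$$

*Proof.* Let $z=\pm1/(4x^2)$ and $y_j=2zs_j^2$. Then $|y_j|\le\frac12$ and $\sum y_j^2\le\frac14$. Completing the square gives

$$\log \mathbb E\,e^{z(Z_j^2-s_j^2)}=\frac{z\mu_j^2}{1-y_j}+\frac{-\log(1-y_j)-y_j}{2}\le\frac{z\mu_j^2}{1-y_j}+\frac{y_j^2}2 .$$

Hence $T=\sum_{j\le k}(Z_j^2-s_j^2)/(4x^2)$ satisfies

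$$\log \mathbb E\,e^{T}\le\frac18+\frac{\|\mu\|^2}{2x^2},\qquad \log \mathbb E\,e^{-T}\le\frac18-\frac{\|\mu\|^2}{6x^2}.\tag{2}$$

Reject when $T>c:=\ell+\frac18+\beta^2/(2x^2)$. Under the null, $\|\mu\|\le\beta$. By Markov's inequality and (2), the type I error is at most $e^{-\ell}=\alpha/2$.

Under the alternative,

$$\sum_{j\le k}\lambda_j^2(\theta_j-t_j)^2\ge(\rho^2-ra_k^2)/d\ge(Kx+3\beta)^2.$$

So $\|\mu\|\ge Kx+2\beta$, and $\|\mu\|^2\ge K^2x^2+3\beta^2$. By Markov's inequality and (2), the type II error is at most

$$\exp\Big(c+\frac18-\frac{K^2}6-\frac{\beta^2}{2x^2}\Big)=e^{-\ell}=\frac\alpha2.\qquad\square$$

**Proof of Theorem 2(i).** Let $y>\varrho(e)\vee\varrho(tf)$. Choose $k_1,k_2$ with $N_{k_1}(e)\vee a_{k_1}\le y$ and $N_{k_2}(tf)\vee a_{k_2}\le y$. At $k=k_1\wedge k_2$, all three of $a_k$, $N_k(e)$ and $N_k(tf)$ are at most $y$.

The triangle inequality gives $\bar\nu_k^2\le N_k(e)^2+N_k(tf)^2\le2y^2$. Apply Proposition 3 with $B=\emptyset$, $\beta=0$ and $x^2=2y^2$. It gives $R(\rho)\le\alpha$ for $\rho^2\ge(r+d(3+24\ell))y^2$. Now let $y$ decrease to $\varrho(e)\vee\varrho(tf)$, which is positive. Finally, $3+24\ell<10\sqrt\ell+30\ell$ because $\ell>\log2$. $\square$

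**Proof of Theorem 1(a).** Take $x=\nu_k$, write $u_j=u_j(x)$, and let $B$ be the set of capped coordinates:

$$B=\{j\le k:\ t_jf_j^2>\kappa x\}.$$

For every $j\le k$ we have $s_j^2\le xu_j$, so (1) gives $\sum s_j^4\le x^4$. For $j\in B$,

$$|\lambda_j-1|\,t_j\le(\sqrt d-1)t_j=3\sqrt d\,\kappa t_j\le3\sqrt d\,u_j .$$

By (1) again, Proposition 3 applies with $\beta=3\sqrt d\,x$. $\square$

## 4. The lower bound

**Proof of Theorem 1(b).** Write $\nu=\nu_k$, $g_j=g_j(\nu)$, $u_j=u_j(\nu)$, $A=\rho/\nu$ and $\gamma_j=Ag_j$. Since $A^4\le c_\alpha^2<2\log5$, we have $A<3/2$. Therefore $1-2\gamma_j\ge1-3\kappa=d^{-1/2}$.

*The prior.* For $j\le k$ take independent signs with $\mathbb P(\tau_j=\pm1)=(1\pm\gamma_j)/2$. We compare the null point $(t,\lambda^0)$ with the random point $(\theta,\lambda)$, where

$$\lambda_j^0=1-\gamma_j,\qquad \theta_j=t_j+A\tau_ju_j,\qquad \lambda_j=\frac{1-\gamma_j}{1+\tau_j\gamma_j}.$$

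For $j>k$ put $\theta_j=t_j$ and $\lambda_j=\lambda_j^0=1$.

For $j\le k$, both $\lambda_j^0$ and $\lambda_j$ lie in $[1-2\gamma_j,1]$, so both operators are admissible. By (1), $\|\theta-t\|=\rho$. The tail $\sum_{j>m}(\theta_j-t_j)^2$ vanishes for $m\ge k$, and for $m<k$ it is at most $\rho^2\le ra_{k-1}^2\le ra_m^2$. So $(\theta,\lambda)$ always lies in the alternative.

*The shift.* The variables $W_j=\tau_j\lambda_j$ are independent and satisfy $|W_j|\le1$. The bias of the signs makes $\mathbb EW_j=0$. From $\lambda_j(1+\tau_j\gamma_j)=\lambda_j^0$ we obtain

$$\lambda_j-\lambda_j^0=-AW_jg_j,\qquad \lambda_j\theta_j-\lambda_j^0t_j=AW_j(u_j-t_jg_j)=AW_je_j^2/\nu .$$

In units of standard deviation, the mean of $(Y_j,X_j)$ thus moves by $\Delta_j=AW_j\,(e_j/\nu,\,-g_j/f_j)$. Since $g_j\le t_jf_j^2/\nu$,

$$q_j:=A^2\Big(\frac{e_j^2}{\nu^2}+\frac{g_j^2}{f_j^2}\Big)\le\frac{A^2u_j}{\nu}.$$

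By (1), $\sum_{j\le k}q_j^2\le A^4$.

*The second moment.* Let $\xi\in\mathbb R^{2k}$ be the first $k$ pairs of observations, standardised under the null point. The likelihood ratio of the mixture to the null is $L=\mathbb E_\Delta\exp(\langle\Delta,\xi\rangle-\|\Delta\|^2/2)$. Let primes denote an independent copy. Gaussian integration gives

$$\mathbb E_0L^2=\mathbb E\,e^{\langle\Delta,\Delta'\rangle}=\prod_{j\le k}\mathbb E\,e^{q_jW_jW_j'}\le\prod_{j\le k}\cosh q_j\le e^{A^4/2}\le1+4\alpha^2 .$$

Here we used the convexity bound $e^{qw}\le\cosh q+w\sinh q$ for $|w|\le1$, and $\cosh q\le e^{q^2/2}$.

The risk of any test $\varphi$ is therefore at least

$$\mathbb E_0[\varphi+L(1-\varphi)]\ge\mathbb E_0(1\wedge L)=1-\tfrac12\mathbb E_0|L-1|\ge1-\tfrac12\sqrt{\mathbb E_0L^2-1}\ge1-\alpha.\qquad\square$$

**Proof of Theorem 1(c).** Let $m$ be the first index with $\nu_m\ge a_m$. Then $\nu_k\vee a_k$ equals $a_k$ for $k<m$ and $\nu_k$ for $k\ge m$. Hence $\rho_*=a_{m-1}\wedge\nu_m$. Apply (b) at $m$, and (a) at an index attaining $\rho_*$. $\square$

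**Proof of Theorem 2(ii).** Let $k=k_*$. The hypothesis says that $u_j(\bar\nu_k)=\bar s_j^2/\bar\nu_k$ for $j\le k$. So $\bar\nu_k$ solves (1), and $\nu_k=\bar\nu_k$. For $A$ as in (L),

$$A^2\bar\rho^2\le(r\wedge c_\alpha)(\nu_k\wedge a_k)^2\le ra_{k-1}^2\wedge c_\alpha\nu_k^2 ,$$

and Theorem 1(b) applies. The hypothesis is trivial if $t=0$. It also holds if $f_j\le\kappa$ for $j\le k$, because $t_jf_j\le\bar\nu_k$. $\square$

## 5. The cap is necessary

The proof of (L) in [SJ] uses the same fixed operator under both hypotheses, and asserts that $Y-tX$ is sufficient. But with $\lambda$ fixed, $X$ is independent noise of known law, and $Y-tX$ is a degraded copy of $Y$. The following example shows that the conclusion fails as well.

**Proof of Theorem 2(iii).** For an integer $n\to\infty$, take

$$a_j=j^{-1},\qquad v_j=t_j=j^{-2},\qquad \sigma_j=\sigma=n^{-7},\qquad \varepsilon_j=n^{-21}.$$

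Then $e_j=n^{-21}j^2$ and $t_jf_j=n^{-7}$. Constants below may depend on $r$ and $d$, but not on $n$.

*What (L) asserts.* We have $\bar\nu_k\ge n^{-7}k^{1/4}$ for all $k$, and $\bar\nu_k\le\sqrt2\,n^{-7}k^{1/4}$ for $k\le n^7$. Hence $\bar\rho\asymp n^{-28/5}$. The inequalities $1/k_*\le\bar\rho$ and $n^{-7}k_*^{1/4}\le\bar\rho$ force $k_*\asymp n^{28/5}$. So $a_{k_*}\asymp\bar\nu_{k_*}\asymp\bar\rho$, and $\eta$ can be chosen independent of $n$. With $\alpha=1/4$, (L) would give

$$R(c\,n^{-28/5})\ge3/4\quad\text{for some }c>0.\tag{3}$$

*A better test.* In Proposition 3 take $k=n^6$ and $B=\{j:n^4<j\le n^6\}$. Then $a_k=n^{-6}$, and

$$\Big(\sum_{j\le k}s_j^4\Big)^{1/2}\le k^{1/2}e_k^2+n^2n^{-14}=n^{-15}+n^{-12},$$

$$\sum_{j\in B}(\lambda_j-1)^2t_j^2\le4d\sum_{j>n^4}j^{-4}\le4d\,n^{-12}.$$

We may thus take $x=\sqrt2\,n^{-6}$ and $\beta=2\sqrt d\,n^{-6}$, and obtain $R(Cn^{-6})\le1/4$. Since $R$ is nonincreasing and $6>28/5$, this contradicts (3) for large $n$. $\square$

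The example belongs to the first row of the table in [SJ, Illustration 2.7], which gives the rate $\sigma^{4/5}$. For $d>1$ the true rate is $n^{-6}=\sigma^{6/7}$. Indeed, $u_j(\kappa n^{-6})\ge\kappa n^{-8}$ for $j\le n^4$. So $\nu_{n^6}\ge\kappa n^{-6}$, and Theorem 1(b) gives the matching lower bound.

## 6. Remarks

**1. The case excluded from Theorem 1(c).** Suppose $\nu_k<a_k$ for all $k$, and put $\nu_\infty=\sup_k\nu_k\le1$. Part (b) with large $k$ gives $R(A\nu_\infty)\ge1-\alpha$ for $A^2<r\wedge c_\alpha$.

For the upper bound, (1) and monotonicity give $\sum_{j\ge1}u_j(\nu_\infty)^2\le\nu_\infty^2$. The proof of (a) then applies with $k=\infty$, $x=\nu_\infty$ and no tail term. The series $T$ converges almost surely, because its terms are independent with summable means and variances. Fatou's lemma gives (2). Hence $R(A\nu_\infty)\le\alpha$ for $A^2\ge C_\alpha$.

**2. The radius is still a maximum of two terms.** Let $\omega_k$ solve $\sum_{j\le k}t_j^2g_j(x)^2=x^2$, with $\omega_k=0$ if the sum vanishes identically. Monotonicity and the triangle inequality give

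$$N_k(e)\vee\omega_k\le\nu_k\le N_k(e)+\omega_k .$$

Taking the smaller of two indices, as in the proof of Theorem 2(i), shows that $\rho_*$ is within a factor 2 of

$$\varrho(e)\ \vee\ \inf_k(\omega_k\vee a_k).$$

Each term involves only one noise level. Only the second depends on the null, and it can be dropped when $t=0$. This qualitative conclusion of [SJ] therefore survives.

**3. Signs of the operator.** In [SJ], $\Lambda$ is written as a constraint on $\lambda_j^2$, and its elements are stated to be positive. We followed that convention. All of Theorem 2 remains true if negative $\lambda_j$ are allowed. Proposition 3 and Section 5 use only $d^{-1/2}\le|\lambda_j|\le d^{1/2}$, and enlarging $\Lambda$ preserves lower bounds.

**4. Scope.** We have not treated the later results of [SJ] on direct tests and adaptation. Their minimax lower bounds use the same sufficiency step and need to be re-examined when $t\ne0$.

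## References

[B] Y. Baraud, Non-asymptotic minimax rates of testing in signal detection, *Bernoulli* 8 (2002), 577–606.

[I] Yu. I. Ingster, Asymptotically minimax hypothesis testing for nonparametric alternatives I–III, *Math. Methods Statist.* 2 (1993).

[JS] J. Johannes and M. Schwarz, Adaptive Gaussian inverse regression with partially unknown operator, *Comm. Statist. Theory Methods* 42 (2013).

[K] M. Kroll, Rate optimal estimation of quadratic functionals in inverse problems with partially unknown operator and application to testing problems, *ESAIM Probab. Stat.* 23 (2019), 524–551.

[LLM] B. Laurent, J.-M. Loubes and C. Marteau, Non asymptotic minimax rates of testing in signal detection with heterogeneous variances, *Electron. J. Stat.* 6 (2012); arXiv:0912.2423.

[LM] B. Laurent and P. Massart, Adaptive estimation of a quadratic functional by model selection, *Ann. Statist.* 28 (2000), 1302–1338.

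[MS] C. Marteau and T. Sapatinas, Minimax goodness-of-fit testing in ill-posed inverse problems with partially unknown operators, *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017); arXiv:1503.08562.

[N] M. H. Neumann, On the effect of estimating the error density in nonparametric deconvolution, *J. Nonparametr. Statist.* 7 (1997).

[SJ] S. Schluttenhofer and J. Johannes, Adaptive minimax testing in inverse Gaussian sequence space models, arXiv:2002.07623 (February 2020).
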